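\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\na}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\epsilon}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Rigidity of Ricci shrinkers with a topological neck}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a Ricci shrinker is the product of a compact shrinker and a line whenever a superlevel set of its potential, below an explicit height, is disconnected. No closeness to a model is assumed, and no bound on curvature or entropy. It follows that shrinkers close to an Einstein cylinder $N\times\R$ and its potential split, with a constant independent of $N$ and of the dimension. The corresponding statement for $N\times\R^d$ is false for every $d\ge3$: we construct shrinkers without Euclidean factor whose distance from $(S^3/\Z_k)\times\R^3$ tends to zero as $k\to\infty$.
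\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, a Ricci shrinker $(M^n,g,f)$ is a complete connected Riemannian manifold with a smooth function $f$ such that
\begin{align}
Rc+\text{Hess}\,f=\frac12g,\qquad R+|\na f|^2=f. \label{E101}
\end{align}
The base point $p$ is always a minimum point of $f$. If $N^{n-1}$ is a closed manifold with $Rc=\frac12g_N$, then $N\times\R$ is a Ricci shrinker with potential $f_c=\frac{n-1}2+\frac{z^2}4$. We call it an Einstein cylinder.

Li--Wang \cite{LW24} proved that an $n$-dimensional Ricci shrinker sufficiently close to $S^{n-1}\times\R$ in the pointed-Gromov-Hausdorff distance $d_{PGH}$ is isometric to it. Independently, Colding--Minicozzi \cite{CM} proved the rigidity of all $S^{n-d}\times\R^d$, and Bamler--Lai \cite{BL} later found another proof. Li--Zhang \cite{LZ} treated $N\times\R^d$ for a class of Einstein factors $N$, and Fang--Li \cite{FL} recently treated every closed Einstein $N$ which is itself rigid as a shrinker. These results are perturbative: the shrinker has to be close to one fixed model on a large ball, and the constant depends on the model. There are also characterizations of Einstein cylinders by curvature inequalities holding on all of $M$, such as those of Ou--Wu \cite{OW}.

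We show that in the setting of \cite{LW24}, where $d=1$, closeness to a model is unnecessary. The only feature of the cylinder that we need is that a low sublevel set of $f$ separates it.

\begin{thm}[Main Theorem]\label{T100}
Let $(M^n,g,f)$ be a Ricci shrinker, compact or not. Suppose $\{f>t\}$ has at least two connected components for some
\begin{align}
t\le t_*:=\min f+e^{-2}\Big(\frac n2-\min f\Big). \label{E102}
\end{align}
Then $(M,g,f)$ is isometric to $(N\times\R,\,g_N+dz^2,\,f_N+z^2/4)$, where $(N,g_N,f_N)$ is a compact Ricci shrinker with $\max f_N\le t$.
\end{thm}

On an Einstein cylinder, $\{f\le t_*\}$ is the neck $|z|\le\sqrt2/e$, whose length is about $1$ in every dimension. Theorem \ref{T100} gives a characterization of round cylinders that involves no small constant.

\begin{cor}\label{C101}
In Theorem \ref{T100}, suppose that $n=4$, or that $n\ge5$ and the isotropic curvature is positive on $\{f\le t\}$. Then $M$ is isometric to $(S^{n-1}/\Gamma)\times\R$ for a spherical space form $S^{n-1}/\Gamma$.
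\end{cor}

It also gives rigidity that persists when the model collapses or develops singularities. Let $(X,o)$ be a pointed compact metric space and $L=\text{diam}\,X+3$. We say that $(M,p,g,f)$ is \emph{$\ep$-close to $(X\times\R,f_c)$} if there is a map $\Psi:B(p,L)\to X\times\R$ with $\Psi(p)=(o,0)$ which changes distances by at most $\ep$, has $\ep$-dense image in $B((o,0),L-1)$, and satisfies $|f-f_c\circ\Psi|\le\ep$.

\begin{cor}[Uniform rigidity]\label{C102}
A Ricci shrinker $(M^n,p,g,f)$ satisfies the hypothesis of Theorem \ref{T100}, and hence splits, in each of the following cases.
\begin{itemize}
\item[(a).] For some $\ell\in(0,1]$ there are a connected open set $U\ni p$ and a continuous proper surjection $z:U\to(-\ell,\ell)$ with $\big|f-\frac{n-1}2-\frac{z^2}4\big|\le\frac{\ell^2}{30}$ on $U$.
\item[(b).] It is $\frac1{100}$-close to $(X\times\R,f_c)$ for some compact metric space $X$.
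\item[(c).] $n\ge4$ and $d_{PGH}(M,N\times\R)<\ep(n,v)$ for some $n$-dimensional Einstein cylinder with $\emph{Vol}(N)\ge v>0$. Here $\ep(n,v)>0$ depends only on $n$ and $v$.
\end{itemize}
\end{cor}

Case (c) contains the main theorem of \cite{LW24} and the case $d=1$ of \cite[Theorem 1.1]{FL}. The proof of Theorem \ref{T100} rests on the following inequality.

\begin{thm}[Weighted Poincar\'e inequality]\label{T101}
If a Ricci shrinker $(M^n,g,f)$ does not split off a line, then every Lipschitz function $\phi$ with $\int\phi\,e^{-f}dV=0$ satisfies
\begin{align}
\int(f-\min f)|\na\phi|^2e^{-f}dV\ge\frac12\int\Big(f-\frac n2\Big)\phi^2e^{-f}dV. \label{E103}
\end{align}
\end{thm}

For $\phi=z$ on an Einstein cylinder, the right side is twice the left side. So a rough test function is enough to detect an exact splitting.

\begin{proof}[Outline of the proof of Theorem \ref{T100}]
\textit{Step 1. A monotone quantity.} Since $f-\frac n2$ is an eigenfunction of $-\Delta_f$ with eigenvalue $1$, the difference of the two sides of \eqref{E103}, multiplied by $e^s$, is nonincreasing along the heat flow $e^{s\Delta_f}\phi$.

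\textit{Step 2. The inequality.} If $M$ does not split, the first eigenvalue exceeds $\frac12$. The monotone quantity then tends to zero, so it is nonnegative at $s=0$.

\textit{Step 3. A test function.} A truncation of $\log(f-\min f)$, taken with opposite signs on the two sides of the neck, violates \eqref{E103}.
\end{proof}

Step 1 follows the semigroup method of Bakry--\'Emery (cf. \cite{BGL}). Eigenvalues near $\frac12$ were brought into the rigidity problem by Colding--Minicozzi \cite{CM}. Our use of the weight $f-\frac n2$ may be viewed as an exact scalar counterpart of the quadratic obstructions of \cite{CM} and \cite{FL}. In the latter, the second variation of the soliton equation is tested against $(|x|^2-2d)g_N$.

In view of \cite{CM} and \cite{FL}, one would expect Corollary \ref{C102}(b) to extend to $\R^d$, at least with a constant depending on $n$. It does not, even for quotients of round cylinders.

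\begin{thm}[Failure of uniform rigidity]\label{T102}
For every large integer $k$, the simply connected six-manifold $M_k=\mathcal O_{\CP^1}(-k)\times S^2$ carries a Ricci shrinker $(g_k,f_k)$ which does not split off a line, such that
\begin{align*}
\lim_{k\to\infty}d_{PGH}\big(M_k,\,(S^3/\Z_k)\times\R^3\big)=0.
\end{align*}
Here $\Z_k$ acts along the Hopf fibers. Both sequences converge, together with their potentials, to $\big(S^2\times\R^3,\frac32+\frac{|x|^2}4\big)$.
\end{thm}

Taking products with $\R^{d-3}$, we see that for no $d\ge3$ does closeness to $(S^3/\Gamma)\times\R^d$ force an $\R^d$-factor with a constant independent of $\Gamma$. The shrinkers $M_k$ have a small core modeled on the Riemannian Schwarzschild metric. Shrinkers with small Ricci-flat cores, near Ricci-flat cones, were constructed earlier by Angenent--Knopf \cite{AK}. We do not settle the case $d=2$, and we do not claim that the number $e^{-2}$ is optimal.

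Section 2 collects facts about $\Delta_f$. Theorem \ref{T101} is proved in Section 3, and Theorem \ref{T100} with its corollaries in Section 4. Section 5, which is independent of Sections 3 and 4, contains the construction of $M_k$. Section 6 discusses what remains open.

\section{Preliminaries}

Let $\Delta_f=\Delta-\la\na f,\na\cdot\ra$. We have $R\ge0$ by \cite{Chen}, so \eqref{E101} and its trace give
\begin{align}
|\na f|^2\le f,\qquad\Delta_ff=\frac n2-f. \label{E201}
\end{align}
By \cite{CZ} and \cite{HM}, we have $f\ge\frac14(d(p,\cdot)-5n)_+^2$, and $M$ has polynomial volume growth. Thus $f$ is proper and $e^{-f}dV$ is a finite measure. In Sections 2--4, integrals and $L^r$-spaces refer to this measure, normalized to have mass one. Note that $f\in L^r$ for all $r<\infty$. We set
\begin{align*}
q:=f-\frac n2,\qquad a:=\frac n2-\min f,\qquad w:=q+a=f-\min f\ge0.
\end{align*}

\begin{lem}[\cite{ChZ}]\label{L201}
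The spectrum of $-\Delta_f$ on $L^2$ is discrete, and its first nonzero eigenvalue satisfies $\lambda_1\ge\frac12$. If $\lambda_1=\frac12$, then $(M,g,f)=(N\times\R,\,g_N+dz^2,\,f_N+z^2/4)$ for a Ricci shrinker $(N,g_N,f_N)$.
\end{lem}

Since $Rc+\text{Hess}\,f\ge\frac12g$, the semigroup $P_s=e^{s\Delta_f}$ satisfies $|\na P_su|\le P_s|\na u|$. Moreover, for each $r<\infty$ it maps $L^2$ to $L^r$ when $s$ is large. See \cite[Chapters 3 and 5]{BGL} for both facts. Hence, for every $L^2$-eigenfunction $u$,
\begin{align}
u,\ |\na u|\in L^r\qquad\text{for all }r<\infty. \label{E202}
\end{align}

The next lemma justifies our integrations by parts without any curvature bound.

\begin{lem}\label{L202}
Let $H\in L^2$ be smooth, with $\Delta_fH=H_1+H_2$, where $H_1\ge0$ and $H_2\in L^2$. Then $(1+f)H_1\in L^1$ and
\begin{align*}
\int\Delta_fH=0,\qquad\int q\,\Delta_fH=-\int qH.
\end{align*}
Moreover, $\int\la\na f,\na\psi\ra=\int q\psi$ for every Lipschitz $\psi$, and
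\begin{align}
\int f\psi^2\le n\int\psi^2+4\int|\na\psi|^2\qquad\text{for all }\psi\in W^{1,2}. \label{E203}
\end{align}
\end{lem}

\begin{proof}
Let $\chi_j=\chi(f/j)$, where $\chi$ is smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. These functions have compact support and increase to $1$. By \eqref{E201}, $|\na\chi_j|$ and $|\Delta_f\chi_j|$ are uniformly bounded. For $\rho=1$ or $\rho=f$, dominated convergence gives
\begin{align*}
\int\chi_j\rho\,(H_1+H_2)=\int H\Delta_f(\chi_j\rho)\longrightarrow\int H\Delta_f\rho.
\end{align*}
Monotone convergence on the left proves the claims about $H$. The same cutoffs give the identity for Lipschitz $\psi$. Finally, for compactly supported $\psi$,
\begin{align*}
\int q\psi^2=2\int\psi\la\na f,\na\psi\ra\le\frac12\int f\psi^2+2\int|\na\psi|^2,
\end{align*}
and \eqref{E203} follows by density.
\end{proof}

\section{Estimates along the heat flow}

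Consider the quadratic form
\begin{align*}
\Q(\phi):=\int w|\na\phi|^2-\frac12\int q\phi^2.
\end{align*}

\begin{prop}\label{P301}
Let $\phi$ be a finite linear combination of eigenfunctions on a Ricci shrinker, and let $\phi_s=P_s\phi$. Then
\begin{align}
\frac d{ds}\big(e^s\Q(\phi_s)\big)=-2e^s\int w\,|\emph{Hess}\,\phi_s|^2\le0. \label{E301}
\end{align}
\end{prop}

\begin{proof}
Write $\Gamma=|\na\phi_s|^2$ and $S=|\text{Hess}\,\phi_s|^2$. By the Bochner formula and \eqref{E101},
\begin{align*}
(\partial_s-\Delta_f)\phi_s^2=-2\Gamma,\qquad(\partial_s-\Delta_f)\Gamma=-\Gamma-2S.
\end{align*}
By \eqref{E202}, the functions $\phi_s^2$, $\Gamma$ and their $s$-derivatives lie in $L^2$. So Lemma \ref{L202} applies to $H=\phi_s^2$ and $H=\Gamma$, and yields
\begin{align*}
\frac d{ds}\int\Gamma&=-\int\Gamma-2\int S,\\
\frac d{ds}\int q\Gamma&=-2\int q\Gamma-2\int qS,\\
\frac d{ds}\int q\phi_s^2&=-\int q\phi_s^2-2\int q\Gamma.
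\end{align*}
Adding these identities with the coefficients $a$, $1$ and $-\frac12$, we obtain
\begin{align*}
\frac d{ds}\Q(\phi_s)=-a\int\Gamma-\int q\Gamma+\frac12\int q\phi_s^2-2\int(q+a)S=-\Q(\phi_s)-2\int wS.
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{T101}]
By Lemma \ref{L201}, $\lambda_1>\frac12$. If $\phi$ is a finite linear combination of eigenfunctions and has mean zero, then $\Q(\phi_s)=O(e^{-2\lambda_1s})$. Hence $e^s\Q(\phi_s)\to0$, and \eqref{E301} gives $\Q(\phi)\ge0$.

It remains to approximate. The map $\phi\mapsto\Q(\phi-\int\phi)$ is continuous for the norm
\begin{align*}
\|\phi\|_*^2=\int(1+f)(\phi^2+|\na\phi|^2).
\end{align*}
Every Lipschitz function is a $\|\cdot\|_*$-limit of functions in $C_c^\infty(M)$, by cutting off and mollifying. If $\psi$ is a finite linear combination of eigenfunctions, the Bochner formula and Lemma \ref{L202} give $\int|\text{Hess}\,\psi|^2\le\int(\Delta_f\psi)^2$. Applying \eqref{E203} to $\psi$ and $|\na\psi|$, we get
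\begin{align*}
\|\psi\|_*\le C(n)\big(\|\psi\|_{L^2}+\|\Delta_f\psi\|_{L^2}\big).
\end{align*}
Therefore the eigenfunction expansion of any $\phi\in C_c^\infty(M)$ converges in $\|\cdot\|_*$, and the theorem follows.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{T100}]
Write $\{f>t\}=\Omega_1\sqcup\Omega_2$ with $\Omega_1,\Omega_2$ open and nonempty. Then $f$ is not constant, so $a>0$ because $\int q=0$. Also, each $\partial\Omega_j$ is nonempty, and $w\le e^{-2}a$ there by \eqref{E102}.

Each $\Omega_j$ contains a point where $w\ge a$. This is clear if $\Omega_j$ is unbounded. Otherwise $f$ has a local maximum in $\Omega_j$, and at that point $q=-\Delta_ff\ge0$. Following a path from such a point to $\partial\Omega_j$, we see that $w$ takes all values in $(e^{-2}a,a)$ on $\Omega_j$.

Define
\begin{align*}
\psi_j:=\begin{cases}2+\log(w/a)&\text{on }\Omega_j\cap\{w>e^{-2}a\},\\ 0&\text{elsewhere.}\end{cases}
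\end{align*}
This function is nonnegative and continuous, and it is Lipschitz by \eqref{E201}. Where $\psi_j>0$, we have $w\na\psi_j=\na f$. Hence Lemma \ref{L202} gives
\begin{align*}
\int w|\na\psi_j|^2=\int\la\na f,\na\psi_j\ra=\int q\psi_j.
\end{align*}
Consequently,
\begin{align*}
\Q(\psi_j)=\frac12\int q\,(2-\psi_j)\,\psi_j=-\frac12\int(w-a)\log\Big(\frac wa\Big)\psi_j<0.
\end{align*}
Choose $c>0$ so that $\phi=\psi_1-c\psi_2$ has mean zero. Since $\Omega_1$ and $\Omega_2$ are disjoint, $\Q(\phi)=\Q(\psi_1)+c^2\Q(\psi_2)<0$. By Theorem \ref{T101}, $M=N\times\R$. After translating $z$, \eqref{E101} gives $f=f_N+z^2/4$, where $(N,g_N,f_N)$ is a Ricci shrinker.

Suppose $f_N(y)>t$ for some $y\in N$. From any point of $\{f>t\}$ we can increase $|z|$ until $z^2/4>t$, and then move along $N$ to the line $\{y\}\times\R$, which lies in $\{f>t\}$. This would make $\{f>t\}$ connected. Hence $f_N\le t$, and $N$ is compact because $f_N$ is proper.
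\end{proof}

\begin{proof}[Proof of Corollary \ref{C101}]
Compact three-dimensional shrinkers are spherical space forms \cite{Ivey}. For $n\ge5$, the set $\{f\le t\}$ contains $N\times\{0\}$, so $N\times\R$ has positive isotropic curvature everywhere. By \cite{Br}, the normalized Ricci flow of such an $N$ converges to a metric of constant curvature. As this flow is self-similar, $N$ has constant curvature.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C102}]
(a). Put $t=\frac{n-1}2+\frac{\ell^2}{30}$. Since $p\in U$, we have $\min f\ge\frac{n-1}2-\frac1{30}$. Therefore
\begin{align*}
t_*\ge\frac{n-1}2-\frac1{30}+\frac8{15}e^{-2}>t.
\end{align*}
The set $\{f>t\}$ misses $\{z=0\}$ and contains points $x_\pm\in U$ with $z(x_\pm)=\pm0.9\ell$. By properness, $z$ extends to a continuous map $M\to\R/2\ell\Z$, equal to $\ell$ outside $U$. A path from $x_+$ to $x_-$ in $\{f>t\}$, closed up by a path in $U$, would be mapped to a loop of degree $\pm1$. This is impossible, since a Ricci shrinker has finite fundamental group \cite{Wy}.

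(b). Let $z_0$ be the $\R$-component of $\Psi$, and set $z(x)=\inf_{x'\in B(p,L)}\big(z_0(x')+d(x,x')\big)$ on $B(p,L)$. Then $z$ is $1$-Lipschitz and $|z-z_0|\le\frac1{100}$. The set $\{|z|<1\}$ lies in $B(p,L-1)$. So $z:U\to(-1,1)$ is proper, where $U$ is the component of this set containing $p$.

Lift the points $(o,j/10)$, $0\le j\le15$, to $M$ up to an error $\frac1{100}$, starting with $p$, and join the lifts by segments. Along the resulting path, $z>-1$, and $z$ eventually exceeds $1$. The same construction works in the opposite direction, so $z(U)=(-1,1)$. Finally, $|f-\frac{n-1}2-\frac{z^2}4|\le\frac2{100}$ on $U$, and (a) applies.

(c). Suppose $M_i$ and $N_i$ form a sequence of counterexamples with $d_{PGH}(M_i,N_i\times\R)\to0$. We use the compactness theorem \cite[Theorem 1.1 and Lemma 2.5]{LLW}. It says that Ricci shrinkers with $\text{Vol}\,B(p_i,1)$ bounded below subconverge together with their potentials. The set $\mathcal R$ of points of the limit with Euclidean tangent cones is a dense, connected, open $n$-manifold, and the convergence is smooth on $\mathcal R$.

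This applies to $N_i\times\R$, and gives an $n$-dimensional limit $X\times\R$. By Myers' theorem $X$ is compact. It also applies to $M_i$. Indeed, on $B(p_i,2)$ the metrics $e^{-2f_i/(n-2)}g_i$ are uniformly equivalent to $g_i$ and have uniformly bounded Ricci curvature (cf. \cite[Section 1]{LLW}). If their volumes collapsed, the limit would have Hausdorff dimension at most $n-1$ near the base point \cite{CC}.

Hence $f_\infty=\lim f_i$ satisfies \eqref{E101} on $\mathcal R$, where $Rc=\frac12(g-dz^2)$. Thus $\text{Hess}\,f_\infty=\frac12dz^2$. So $f_\infty=\frac14(z-z_1)^2+\varphi$, where $z_1$ is a constant, $\partial_z\varphi=0$ and $\na\varphi$ is parallel. The second equation of \eqref{E101} gives $\varphi=\frac{n-1}2+|\na\varphi|^2$. Therefore $\varphi$ is constant and equals $\frac{n-1}2$. Since $f_\infty$ is minimal at the base point, $z_1=0$. So $f_\infty=f_c$, and (b) applies to $M_i$ for large $i$, a contradiction.
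\end{proof}

If $N$ is fixed and $M_i\to N\times\R$, the convergence above is smooth. So $M_i=N_i'\times\R$ for large $i$, with $N_i'\to N$ smoothly. If $N$ is rigid among compact shrinkers, then $N_i'$ is isometric to $N$ for large $i$. This recovers the results of \cite{LW24} and \cite{FL} mentioned after Corollary \ref{C102}.

\section{Shrinkers near collapsed cylinders}

This section proves Theorem \ref{T102}. Write the unit round metric of $S^3$ as $\sigma^2+g_0$, where $\sigma$ is dual to the Hopf field and $g_0$ is pulled back from $\CP^1$. On the product of an interval with $(S^3/\Z_k)\times S^2$, we consider
\begin{align*}
g=dt^2+A^2\sigma^2+4e^{2y_1}g_0+e^{2y_3}g_{S^2},\qquad A=2e^{y_1+y_2},
\end{align*}
where $y=(y_1,y_2,y_3)$ and $f$ are functions of $t$. Put
\begin{align*}
v=3y_1+y_2,\qquad\xi=v'+2y_3'-f',\qquad\|y'\|^2=(y_1'+y_2')^2+2y_1'^2+2y_3'^2.
\end{align*}
Then $\Delta_f=\partial_t^2+\xi\partial_t$ on functions of $t$. The metric $A^2\sigma^2+B^2g_0$ has Ricci eigenvalues $2A^2B^{-4}$ and, twice, $4B^{-2}-2A^2B^{-4}$. Hence the soliton equation (cf. \cite{DW}) becomes
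\begin{align}
y''+\xi y'=F(y),\qquad\xi'=-\tfrac12-\|y'\|^2, \label{E501}
\end{align}
where
\begin{align*}
F_1=e^{-2y_1}\big(1-\tfrac12e^{2y_2}\big)-\tfrac12,\qquad F_2=e^{-2y_1}(e^{2y_2}-1),\qquad F_3=e^{-2y_3}-\tfrac12.
\end{align*}
We call $(y,y',\xi)$ the \emph{state} of a solution. With the normalization \eqref{E101} we have $q=f-3=-\Delta_ff$, so $q$, $q'$ and $R$ are smooth functions of the state. We let $\omega$ denote a positive solution of $\omega'=\xi\omega$. The cylinder $(S^3/\Z_k)\times\R^3$ is the solution
\begin{align*}
\bar y=(0,0,\log t),\qquad\bar\xi=\frac2t-\frac t2,\qquad\bar q=\frac{t^2}4-\frac32,\qquad\bar\omega=2t^2e^{-t^2/4}.
\end{align*}

The linearized equation has the solution $v=\bar q$, and we determine its amplitude by a conservation law. Since $\Delta_fq=-q$, the function $W:=\omega(qv'-vq')$ satisfies
\begin{align}
W'=\omega q\,\Theta,\qquad\Theta:=3F_1+F_2+v=4y_1^2-(y_2-y_1)^2+O(|y_1|^3+|y_2|^3). \label{E502}
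\end{align}

\subsection*{Estimates on the core region}

We first construct solutions on which the Hopf circle closes up. Set
\begin{align*}
h=2y_1-q-\tfrac32,\qquad r=e^{y_3+h/2},\qquad K=A/r',\qquad m=Ke^h,\qquad G=Krr'^2,
\end{align*}
and take $\omega=Ar^2$. Using $r$ as the variable, we have
\begin{align*}
A^2=\frac{KG}r,\qquad dt^2=\frac{Kr}Gdr^2,\qquad\omega\,dt=Kr^2dr,\qquad\Delta_f=\frac1{Kr^2}\partial_r\big(rG\,\partial_r\big),
\end{align*}
and $F_1=e^{-2y_1}-\frac18A^2e^{-4y_1}-\frac12$. Where $r'>0$, the equations \eqref{E101} are equivalent to
\begin{align}
\begin{aligned}
\partial_r(rG\,\partial_ry_1)&=Kr^2F_1,&\qquad\partial_rG&=m+Kr^2\Big(F_1+\frac{q-1}2\Big),\\
\partial_r(rG\,\partial_rq)&=-Kr^2q,&\qquad\partial_rm&=mr\Big((\partial_ry_1)^2+\frac{(\partial_rh)^2}4+\frac{K^2e^{-4y_1}}{16}\Big).
\end{aligned}\label{E503}
\end{align}
To see this, let $\mathcal T=Rc+\text{Hess}\,f-\frac12g$. The equations for $y_1$, $q$ and $G$ amount to $\Delta_fy_1=F_1$, $\Delta_fq=-q$ and $\Delta_fy_3=F_3$. The first and third of these say that $\mathcal T$ vanishes in the directions of $\CP^1$ and $S^2$. The equation for $m$ says that the two remaining eigenvalues of $\mathcal T$ have a common value $\tau$. In that case the Bianchi identity
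\begin{align*}
\text{div}\,\mathcal T-\mathcal T(\na f,\cdot)=\tfrac12d\big(\text{tr}\,\mathcal T+\Delta_ff+f\big)
\end{align*}
reads $\tau'+2\tau r'/r=\tau'$, which forces $\tau=0$.

Given $\ep\ge0$, write $x=r-\ep$ and $G=xJ$, and let $\la\psi\ra(x)=\frac1x\int_0^x\psi$. We solve the equation for $m$ in \eqref{E503} together with
\begin{align}
\partial_ry_1=\frac{\la Kr^2F_1\ra}{rJ},\qquad\partial_rq=-\frac{\la Kr^2q\ra}{rJ},\qquad J=\Big\la m+Kr^2\Big(F_1+\frac{q-1}2\Big)\Big\ra, \label{E504}
\end{align}
under the initial condition $(y_1,q,m)|_{x=0}=(0,-\frac32,2)+\zeta$, where $\zeta\in\R^3$.

\begin{lem}\label{L501}
There is $x_0>0$ such that this problem has a solution on $[0,x_0]$ for all $0\le\ep\le x_0$ and $|\zeta|\le\frac18$. As elements of $C^0[0,x_0]$, the functions $y_1,q,m,J,\partial_ry_1,\partial_rq$ are smooth in $\zeta$ and Lipschitz in $\ep$, with uniform bounds. For $\ep=0$ and $\zeta=0$ the solution is the cylinder. For $\ep>0$ it is smooth in $x$ up to $x=0$.
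\end{lem}

\begin{proof}
We use the norm $\max\{\sup|y_1|,\sup|q|,\sup|m|,\frac12\sup|J|\}$ on continuous quadruples $(y_1,q,m,J)$, and work in the closed ball of radius $\frac14$ about $(0,-\frac32,2,2)$.

The function $A$ enters only through $r^2A^2=rxKJ$. So division by $r$ occurs only in the operators $\psi\mapsto r^{-1}\la r^2\psi\ra$ and $\psi\mapsto r^{-1}\la rx\psi\ra$. Because $r$ increases with $x$, these have norm $O(x_0)$ on $C^0$, and their $\ep$-derivatives have uniformly bounded norm. After integrating in $x$, we obtain a fixed point problem for the map
\begin{align*}
(y_1,q,m,J)\longmapsto\big((0,-\tfrac32,2)+\zeta,\ \la m\ra\big)+O(x_0^2).
\end{align*}
The last term is smooth in the unknowns, with derivative $O(x_0^2)$, and is Lipschitz in $\ep$. For small $x_0$ this map is a uniform contraction of the ball. This gives existence and the dependence on parameters, and uniqueness identifies the cylinder.

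For $\ep>0$, smoothness follows by induction. If all unknowns are $C^j$, then $y_1,q,m$ are $C^{j+1}$. So is $J$, because $J$ appears in its own equation only with a factor $x$, and $\psi\mapsto\la x\psi\ra$ gains a derivative.
\end{proof}

For $\ep>0$ and $x=\varrho^2$, we have
\begin{align*}
dt^2+A^2\sigma^2=\frac{4Kr}J\Big(d\varrho^2+\frac{J^2}{4r^2}\varrho^2\sigma^2\Big).
\end{align*}
The Hopf circles of $S^3/\Z_k$ have $\sigma$-length $2\pi/k$. Hence $(g,f)$ extends smoothly over the zero section of $M_k$ if $J(0)=2k\ep$. By \eqref{E504}, $J(0)=m(0)+c(\zeta)\ep^2$ for a smooth function $c$. For large $k$, we therefore obtain a root $\ep=\ep_k(\zeta)$, continuous in $\zeta$, and $k\ep_k(\zeta)\to1$ as $k\to\infty$ and $\zeta\to0$. Since $W=rG(q\,\partial_rv-v\,\partial_rq)$ and $v-\frac12\log x$ is smooth, we get
\begin{align}
W|_{x=0}=\tfrac12\ep J(0)q(0)=k\ep^2q(0). \label{E505}
\end{align}

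\subsection*{Estimates on the end}

Fix a smooth nonincreasing function $E>0$ with $E(s)=e^{-2s}$ for $s\ge-1$, which is constant for $s\le-2$. Define $\tilde F$ by replacing $e^{-2y_1},e^{2y_2},e^{-2y_3}$ in $F$ with $E(y_1),E(-y_2),E(y_3)$. Then $\tilde F$ and its derivatives are bounded. We call \eqref{E501}, with $\tilde F$ in place of $F$, the \emph{truncated system}. Put $\Lambda=2\sup\|\tilde F\|+2$.

\begin{lem}\label{L502}
Let $T$ be large. For all data $(y(T),\xi(T))$ with $|\xi(T)+T/2|\le1$, the truncated system has a unique solution on $[T,\infty)$ with $\|y'\|\le\Lambda/t$. It satisfies $|\xi+t/2|\le2$. The states of two such solutions differ by at most $Ce^t$ times the difference of their data. Likewise, for given data at $T$, the linearization at the cylinder has exactly one solution whose state is $O(e^t)$.
\end{lem}

\begin{proof}
With $P=y'$ and $\eta=\xi+t/2$, the problem is equivalent to
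\begin{align*}
P(t)=e^{t^2/4}\int_t^\infty e^{-s^2/4}\big(\eta P-\tilde F(y)\big)\,ds,
\end{align*}
where $y=y(T)+\int_T^tP$ and $\eta=\eta(T)-\int_T^t\|P\|^2$. If $\|P\|\le\Lambda/t$ and $T$ is large, then $|\eta|\le2$ and $\|\eta P\|\le1$. We also have
\begin{align*}
e^{t^2/4}\int_t^\infty e^{-s^2/4}ds\le\frac2t,\qquad e^{t^2/4}\int_t^\infty e^{s-s^2/4}ds\le\frac{2e^t}{t-2}.
\end{align*}
By the first inequality, the integral operator preserves the set $\{\|P\|\le\Lambda/t\}$. By the second, it has Lipschitz constant $O(1/T)$ on this set for the norm $\sup e^{-t}\|P\|$, and so does its linearization. All claims follow from the contraction principle.
\end{proof}

We fix such a $T$ with $T\ge2b_0+6$, where $b_0:=2+\max_j\sup|\partial_j\tilde F_j|$.

\subsection*{Matching}

Let $\theta$ range over a compact subset of $\R^3$ and let $k$ be large. Take the core solution with $\zeta=k^{-1/2}\theta$ and $\ep=\ep_k(\zeta)$. Normalize $t$ so that it has the same value at $x=x_0$ as on the cylinder, and continue the solution by \eqref{E501} up to $t=T$. On $[T,\infty)$, use the solution of Lemma \ref{L502} with the same $(y(T),\xi(T))$, and extend $\omega$ continuously. The only part of the state that can jump at $T$ is $y'$. We write $[\psi]=\psi(T+)-\psi(T-)$.

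Since $\ep=O(1/k)$, Lemmas \ref{L501} and \ref{L502} show that $\sqrt k$ times the deviation of the state from the cylinder converges as $k\to\infty$. The convergence is uniform in $\theta$ and on compact subsets of $(0,T]$ and $[T,\infty)$. We mark the limit with a dot. On $(0,T]$, it is the derivative in the direction $\theta$ of the family with $\ep=0$. On $[T,\infty)$, it is the linearized solution of Lemma \ref{L502}. In particular, it is linear in $\theta$.

The functions $y_1$, $y_2$ and $R$ are constant on the cylinder, so their variations may be computed at fixed $r$. For $\ep=0$ we have $A^2=KJ$ and $R=q+3-\frac JK(\partial_rq)^2$. Hence $\dot y_1$, $\dot y_2$ and $\dot R$ are continuous up to $t=0$.

Let $\mathcal L=\partial_t^2+\bar\xi\partial_t$. The linearized system decouples into a system for $(\dot y_3,\dot\xi)$ and the equations
\begin{align*}
\mathcal L\dot v=-\dot v,\qquad\mathcal L\dot y_2=2\dot y_2.
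\end{align*}
Boundedness at $0$ gives $\dot v=\alpha\bar q$ on $(0,T]$ for a number $\alpha$. By uniqueness in Lemma \ref{L502}, the same holds on $[T,\infty)$. We put $\mu_2=[\dot y_2']$ and $\mu_3=[\dot y_3']$.

\begin{lem}\label{L503}
If $\mu_2=0$, then $\dot y_2\equiv0$. The linear map $\theta\mapsto(\mu_2,\mu_3,\alpha)$ is invertible.
\end{lem}

\begin{proof}
Suppose $\mathcal L\psi=b\psi$ on $(0,\infty)$ for a constant $b>0$, where $\psi$ is bounded near $0$ and is $O(e^{2t})$ at infinity. We claim that $\psi\equiv0$. Indeed, $\psi$ is a smooth radial function on $\R^3$, determined by $\psi(0)$. If $\psi(0)>0$, then $\bar\omega\psi'$ is positive and increasing, which contradicts the growth bound. Taking $\psi=\dot y_2$ proves the first assertion.

Now let $\mu_2=\mu_3=\alpha=0$. Then $\dot y_1=\dot y_2=0$, and the linearized solution has no jump. The eigenvalues of $Rc$ along $S^3$ are $\frac12-f'y_1'$ and $\frac12-f'(y_1'+y_2')$, so their variations vanish. The other eigenvalues are zero on the cylinder. Thus the variation of $|Rc|^2$ vanishes, and the soliton identity $\Delta_fR=R-2|Rc|^2$ gives $\mathcal L\dot R=\dot R$. As $R$ is a polynomial in $\xi$, $y'$ and $F(y)$, we have $\dot R=O(e^{2t})$. So $\dot R\equiv0$.

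At $r=0$ we have $R=q+3$ and $A=me^{-h/2}$. Hence the variations of $y_1(0)$, $q(0)$ and $m(0)$ all vanish, that is, $\theta=0$.
\end{proof}

\begin{lem}\label{L504}
Uniformly in $\theta$,
\begin{align}
\lim_{k\to\infty}\big(-k[W]\big)=-\frac32+\int_0^\infty\bar\omega\bar q\,\big(4\dot y_1^2-(\dot y_2-\dot y_1)^2\big)\,dt. \label{E506}
\end{align}
\end{lem}

\begin{proof}
On $[T,\infty)$, the state differs from that of the cylinder by at most $Ck^{-1/2}e^t$. So the truncation is inactive up to $T_k=\frac14\log k$, and \eqref{E502} gives
\begin{align*}
-[W]=W|_{x=0}-W(T_k)+\int_{\{t\le T_k\}}\omega q\,\Theta\,dt.
\end{align*}
By \eqref{E505}, $kW|_{x=0}\to-\frac32$. On $[T,T_k]$ we have $\omega\le Ce^{2t-t^2/4}$, $|q|+|q'|\le Ct^2$ and $k|\Theta|\le Ce^{2t}$. Therefore $kW(T_k)\to0$, and dominated convergence applies to the part of the integral outside the core $\{x\le x_0\}$.

On the core, write $y_2=\tilde y_2+l$, where $l=\frac12\log(x/r)\le0$ and $\tilde y_2=\frac12\log(KJ/4)-y_1$. By Lemma \ref{L501}, $\sqrt k(y_1,\tilde y_2)\to(\dot y_1,\dot y_2)$ uniformly. The second derivatives of $\Theta$ are bounded on $\{|y_1|\le1,\ y_2\le1\}$, so
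\begin{align*}
|\Theta(y_1,y_2)-\Theta(y_1,\tilde y_2)|\le C\big(k^{-1/2}|l|+l^2\big).
\end{align*}
Since $\omega\,dt=Kr^2dx$ and $\int_0^{x_0}l^2r^2dx=O(\ep^2)$, replacing $y_2$ by $\tilde y_2$ changes the integral by $O(k^{-3/2})$. This proves \eqref{E506}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T102}]
\textit{Step 1. Removing the jump.}
By Lemma \ref{L503}, we may use $(\mu_2,\mu_3,\alpha)$ as coordinates for $\theta$. The continuous maps
\begin{align*}
\Phi_k(\theta)=\big(\sqrt k\,[y_2'],\ \sqrt k\,[y_3'],\ -k[W]\big)
\end{align*}
converge locally uniformly to $(\mu_2,\mu_3,I-\frac32)$, where the quadratic form $I$ is the integral in \eqref{E506}. If $\mu_2=0$, then $\dot y_2=0$ and $\dot y_1=\alpha\bar q/3$, so
\begin{align*}
I=\frac{\alpha^2}3\int_0^\infty\bar\omega\bar q^3dt=4\sqrt\pi\,\alpha^2.
\end{align*}
The limit map thus has a nondegenerate zero at $(0,0,\alpha_0)$, where $\alpha_0=(3/(8\sqrt\pi))^{1/2}>0$. By Brouwer degree, $\Phi_k$ has a zero $\theta_k$ for all large $k$, with $\theta_k$ converging to this point.

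At $\theta_k$, only $v'$ can jump, so $|[q]|+|[q']|\le C|[v']|$. Since $v(T)$ and $v'(T\pm)$ tend to zero,
\begin{align*}
0=[W]=\omega(T)\big(\bar q(T)+o(1)\big)[v'].
\end{align*}
As $\bar q(T)>0$, we get $[v']=0$. The solution is therefore smooth across $T$.

\textit{Step 2. Removing the truncation.}
The function $(\omega y_2')'$ has the sign of $y_2$. Also, $y_2\to-\infty$ at the zero section, and $\omega y_2'\to0$ at infinity. If $y_2$ were positive somewhere, there would be a point with $y_2>0$ and $y_2'>0$, after which $\omega y_2'$ would keep increasing. Hence $y_2\le0$. Then $\omega y_2'$ decreases to zero, so $y_2'\ge0$.

Let $\psi=-y_j'$ with $j=1$ or $j=3$. We differentiate the equation for $y_j$ and use $y_2'\ge0$ and $\partial_2\tilde F_j\le0$. On $[T,\infty)$ this gives
\begin{align*}
\psi''\ge-\xi\psi'-b\psi,\qquad b:=\xi'-\partial_j\tilde F_j,
\end{align*}
where $|b|\le b_0$ and $-\xi\ge b_0+1$. For large $k$ we have $\psi(T)<0$, because $\sqrt k\,y_1'(T)\to\alpha_0T/6$ and $y_3'(T)\to1/T$.

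Suppose $\psi$ becomes positive. Since $\log\psi\to-\infty$ at the preceding zero, there is a point where $\psi'>\psi>0$. As long as these inequalities hold, $(\psi'-\psi)'\ge b_0(\psi'-\psi)$. So they persist, and $\psi$ grows exponentially. This contradicts $\|y'\|\le\Lambda/t$.

Thus $y_1\ge y_1(T)>-1$, $y_2\le0$ and $y_3\ge y_3(T)>0$ on $[T,\infty)$, and $\tilde F=F$ along the solution. We have obtained a complete Ricci shrinker on $M_k$.

\textit{Step 3. There is no Euclidean factor.}
At a point of the zero section $\CP^1\times S^2$, the isotropy group contains a three-torus. It acts with independent weights on the normal plane and on the tangent planes of the two spheres. If $M_k$ split off a line, the null space of the curvature tensor at this point would be a nonzero invariant subspace, so it would contain one of these planes.

The two spheres are totally geodesic and positively curved, which excludes their tangent planes. A normal vector and a vector tangent to $S^2$ span a plane of curvature $-y_3''$. By \eqref{E501}, $2y_3''=e^{-2y_3}-\frac12$ on the zero section, and this is positive since $e^{y_3}=O(1/k)$ there. So the normal plane is excluded as well.

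\textit{Step 4. Convergence.}
On the core, the distance from the zero section is $\int_0^x\sqrt{Kr/(xJ)}\,dx$. By Lemma \ref{L501}, it converges uniformly to the corresponding distance on the cylinder. Hence, within any fixed distance of the zero section, $y_1\to0$, $e^{y_3}-t\to0$ and $q-\bar q\to0$ uniformly, while the Hopf circles have length $2\pi A/k\to0$. The minimum points of $f_k$ stay within bounded distance of the zero section by the lower bound for $f$ in Section 2, and hence approach it.

So $(M_k,p_k,g_k,f_k)$ converges to $(\CP^1,4g_0)\times\R^3$ with potential $\frac32+\frac{|x|^2}4$. This is also the limit of the cylinders $(S^3/\Z_k)\times\R^3$.
\end{proof}

\section{Further discussion}

On $N\times\R^d$ with $N$ Einstein, a Euclidean coordinate function $x_1$ satisfies
\begin{align*}
\Q(x_1)=\frac d2-1.
\end{align*}
Uniform rigidity holds when this number is negative, by Corollary \ref{C102}, and fails when it is positive, by Theorem \ref{T102}. Neither argument decides the borderline case $d=2$.

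Theorem \ref{T102} also has a spectral consequence. The functions $1,x_1,x_2,x_3$ on $\R^3$ can be approximated in the Gaussian $W^{1,2}$-norm by functions with compact support in $\R^3\setminus\{0\}$. Transplanting these to $M_k$ shows that the first three nonzero eigenvalues of $-\Delta_{f_k}$ tend to $\frac12$. Thus the entropy bound cannot be dropped from the gap theorem of Li--Zhang \cite{LZ} for $\lambda_{n-3}$, already when $n=6$.

For $d=1$ we leave two questions open. The first is the largest number that can replace $e^{-2}$ in \eqref{E102}. The second is whether the constant in Corollary \ref{C102}(c) can be taken independent of $v$. By part (b), it would suffice to show that metric closeness to a collapsed Einstein cylinder implies closeness of the potentials.

\end{document}
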